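\documentclass[a4paper]{amsbook}
\usepackage{amsmath,amssymb}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\LL{{\mathcal L}}
\def\YY{{\mathcal Y}}
\def\gg{{\mathfrak g}}
\def\area{{\rm area}}
\def\lk{{\rm lk}}
\def\tr{{\rm tr}}
\def\Ad{{\rm Ad}}
\def\Hom{{\rm Hom}}
\def\dist{{\rm dist}}
\def\eps{\varepsilon}

\title{Three-dimensional holonomy fields with Markovian plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.~L\'evy has associated two-dimensional Markovian holonomy fields with conjugation-invariant L\'evy processes on a compact Lie group, the Brownian motion giving the Yang--Mills measure. We prove that, for every symmetric such process, the planar field is a section of a three-dimensional one. There is a stochastically continuous holonomy field, indexed by all rectifiable paths of $\R^3$ and invariant under isometries, whose restriction to every plane is the given Markovian field. In particular, every compact connected Lie group is the structure group of a Euclidean invariant continuum gauge field in three dimensions whose Wilson loops need no renormalization and obey an exact area law in every plane. For a compound Poisson process, the field is the monodromy of a random bundle ramified along a Poisson process of lines. Dimension three is optimal: on a connected group, if a process with a non-degenerate Brownian part describes the plane sections of a field on $\R^4$, then all its jumps are central.
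\end{abstract}

\maketitle

\chapter*{Introduction}

A random holonomy field attaches to each path a random element of a compact Lie group $G$, in such a way that concatenation becomes multiplication. The Markovian holonomy fields of \cite{Levy} form a large family of such objects on surfaces. In the plane, the field associated with a L\'evy process $X$ is easy to describe: the holonomies of suitable lassos around the faces of a graph are independent, and a face of area $t$ receives the law of $X_t$.

This description rests on the fact that the faces of a planar graph generate its loops freely. In space, the faces of each polyhedron satisfy a relation, which is the integrated form of the Bianchi identity, and they cannot be sampled independently. The present work asks whether the planar fields can nevertheless be fitted together. Is there a holonomy field on $\R^d$ which, on \emph{every} plane, is the Markovian field of $X$? The answer turns out to change between $d=3$ and $d=4$.

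\section{An Abelian analogue}\label{s:abelian}

The multiparameter Brownian motion of Paul L\'evy is a random function on $\R^d$ which is a Brownian motion along every line. Chentsov \cite{Chentsov} built it from a white noise on the space of hyperplanes. The same idea works for loops. Let $\Lambda$ be the isometry-invariant measure on the lines of $\R^3$, normalized so that the lines which meet a plane region $A$ have measure $\area(A)$. Orient each line in some measurable way, let $W$ be a white noise of intensity $\Lambda$, and set
\begin{equation}\label{abelian}
B_l=W(\lk(l,\cdot)),
\end{equation}
where $\lk(l,L)$ is the linking number of the loop $l$ and the line $L$. This is meaningful thanks to the inequality $\int \lk(l,\cdot)^2\,d\Lambda\le C\,\ell(l)^2$ of Banchoff and Pohl \cite{BP}, in which $\ell$ denotes the length. For a plane loop, $\lk(l,L)$ is up to sign the winding number around the point where $L$ crosses the plane. Hence every plane section of $e^{iB}$ is the Yang--Mills field with group $U(1)$.

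Formula (\ref{abelian}) adds up the contributions of the lines. No such superposition is available in a non-Abelian group, where the charge carried by a line is conjugated each time this line passes behind another.

\section{Holonomy fields in three dimensions}

We regard $G$ as a closed subgroup of a unitary group and write $|\cdot|$ for the Hilbert--Schmidt norm. A L\'evy process on $G$ issued from $1$ is called \emph{symmetric central} if its marginals are invariant under inversion and conjugation. Our first main result is the following.

\begin{main}\label{A}
Let $X$ be a symmetric central L\'evy process on a compact Lie group $G$. There is a family $(H_c)$ of $G$-valued random variables, indexed by the rectifiable paths of $\R^3$, with the following properties.

1. One has $H_{c^{-1}}=H_c^{-1}$ and $H_{cc'}=H_cH_{c'}$ almost surely.

2. The joint law of the holonomies of loops with a common base point is unchanged when an isometry of $\R^3$ is applied to these loops.

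3. If $c_n$ tends to $c$ uniformly, with fixed endpoints, and $\ell(c_n)\to\ell(c)$, then $H_{c_n}\to H_c$ in probability. Moreover $\E|H_l-1|\le C\,\ell(l)$ for every loop $l$.

4. The restriction of $H$ to the loops of any affine plane is the planar Markovian holonomy field associated with $X$.
\end{main}

The symmetry of $X$ is necessary, since a half-turn can reverse the orientation of a plane. When $G$ is connected and $X$ is the Brownian motion, every plane section is the Yang--Mills measure. Thus, for each irreducible character $\chi$ with Casimir number $c_\chi$, and each simple plane loop $l$ enclosing an area $t$, in any position in space,
$$\E\,\chi(H_l)=\chi(1)\,e^{-c_\chi t/2}.$$

The construction starts from a topological fact. The complement of finitely many disjoint lines of $\R^3$ has a free fundamental group, and each plane transverse to the lines provides a basis of it. Two planes give bases related by a complicated automorphism, but this automorphism preserves the conjugacy class of each generator up to inversion. It follows that one can make the monodromies around the lines independent in all planes at once. Moreover, what is seen in a convex set does not depend on the lines which miss it, so that the lines can be taken to form a Poisson process. This gives a canonical field for each compound Poisson process (Theorem \ref{poisson}), and in particular a random ramified covering of $\R^3$ when $G$ is finite. The general case follows by a passage to the limit.

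The field so obtained is indexed by polygonal paths. In two dimensions, one reaches rectifiable paths by the isoperimetric inequality. In space we have no direct estimate for a loop which is not planar, and triangulating such a loop at all scales gives a bound whose sum may diverge. We use rotation invariance to show that distant small triangles are weakly correlated, which makes the sum converge (Theorem \ref{extension}).

\section{An obstruction in four dimensions}

In $\R^4$, lines have to be replaced by planes. Two generic planes meet, and the monodromies around them must then commute. Our second main result shows that this difficulty does not come from the method.

\begin{main}\label{B}
Let $G$ be connected, and let $X$ be a symmetric central L\'evy process whose Brownian part is non-degenerate. Assume that some holonomy field, indexed by the polygonal paths of $\R^4$, restricts on every plane to the Markovian field of $X$. Then the L\'evy measure of $X$ is carried by the centre of $G$.
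\end{main}

Neither invariance nor continuity is assumed here. It follows that, for a connected group, all the symmetric planar fields extend to $\R^d$ if and only if $d\le3$ or $G$ is Abelian (Corollary \ref{dichotomy}).

\section{Relation with Yang--Mills theory}

The field of Theorem \ref{A} is not the three-dimensional Yang--Mills measure, under which holonomies are not expected to exist (see \cite[Remark 3.1]{Chevyrev}), and we do not claim that it is reflection positive. In the Brownian case, it is a non-Abelian counterpart of the log-correlated Gaussian $1$-form (\ref{abelian}). Physicists have proposed, under the name of dimensional reduction \cite{Greensite,AOP}, that large planar Wilson loops of a confining gauge theory behave approximately as in two dimensions. Theorem \ref{A} shows that the exact form of this property, at all scales, is compatible with Euclidean symmetry and the non-Abelian Bianchi identity in three dimensions.

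Two questions are left open. When $X$ is not a compound Poisson process, we obtain the field along a subsequence and do not prove that the limit is unique. Also, Theorem \ref{B} leaves the Brownian motion, up to central jumps, as the only elliptic candidate in dimension four, but does not decide its case.

\section{Organization}

Chapter 1 contains the definitions and a few lemmas on free groups and planar graphs. Chapter 2 extends invariant fields from polygonal to rectifiable paths. In Chapter 3 we construct the fields and prove Theorem \ref{A}. Chapter 4 is devoted to Theorem \ref{B}, whose proof relies only on Chapter 1.

\section{Bibliography}

The planar Yang--Mills measure goes back to Gross, King and Sengupta \cite{GKS} and to Driver \cite{Driver}, and the use of general L\'evy processes to Albeverio, H{\o}egh-Krohn and Holden \cite{AHH}. Markovian holonomy fields, their extension to rectifiable loops, and their realization by random ramified coverings of surfaces are due to L\'evy \cite{Levy}. Gabriel \cite{Gabriel} constructed the planar fields without assuming the existence of densities, and classified them. He also brought braid invariance into the subject, and Lemma \ref{basis} is a variant of it. Lemoine and Nohra \cite{LN} recently obtained these fields as universal scaling limits. These results concern loops on surfaces, and we know of no earlier version of Theorem \ref{A} for a non-Abelian group.

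Gaussian forms and their restrictions to subspaces are surveyed by Cao and Sheffield \cite{CS}. Random vortex lines with central charges, which do commute, are a standard model of confinement, see for instance \cite{AEH}. The fact that non-commuting line defects cannot cross freely was observed by Po\'enaru and Toulouse \cite{PT}. For Yang--Mills theory proper in dimension three we refer to \cite{CC,CCHS}, where Wilson loops are regularized by a heat flow, and to the introduction of \cite{BCHZ} for recent developments.

In Chapter 2, the final approximation argument follows the plan of \cite[Section 3.3]{Levy}, and the shortening procedure in Proposition \ref{chord} is a discrete form of the surgery lemma of Hernandez and Spector \cite{HS}.

\chapter{Holonomy fields and their plane sections}

In this chapter we say precisely what it means for a field on $\R^d$ to have prescribed plane sections, and we draw the first consequences of the definition.

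Throughout, $G\subset U(N)$ is a compact Lie group. The distance $|g-h|$ is bi-invariant, and $\langle\cdot,\cdot\rangle$ denotes the real scalar product associated with $|\cdot|$. We fix a symmetric central L\'evy process $X$ and write $\nu_t$ for the law of $X_t$. The matrices $\E X_t$ form a continuous semigroup and $|g-1|^2=2\,{\rm Re}\,\tr(1-g)$, so there is a constant $K$ such that
\begin{equation}\label{K}
\E|X_t-1|^2\le Kt\qquad(t\ge0).
\end{equation}

\section{Random homomorphisms of a free group}

\begin{lemma}\label{basis}
Let $(x_1,\dots,x_n)$ and $(y_1,\dots,y_n)$ be two bases of a free group $\Gamma$, such that $y_i$ is conjugate to $x_i$ or to $x_i^{-1}$ for each $i$. Let $\mu_1,\dots,\mu_n$ be probability measures on $G$ invariant under inversion and conjugation. Let $\rho$ be a random element of $\Hom(\Gamma,G)$. If the $\rho(x_i)$ are independent with laws $\mu_i$, then so are the $\rho(y_i)$.
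\end{lemma}

\begin{proof}
Each basis identifies $\Hom(\Gamma,G)$ with $G^n$. Two bases differ by a sequence of Nielsen transformations, which preserve the Haar measure of $G^n$. So $\Hom(\Gamma,G)$ carries a measure $d\rho$ which is the Haar measure in every basis. If $\mu_i$ has a continuous density $f_i$ for each $i$, the law of $\rho$ is
$$\prod_i f_i(\rho(x_i))\,d\rho=\prod_i f_i(\rho(y_i))\,d\rho,$$
and the result follows. In general, convolve each $\mu_i$ with a symmetric central approximate identity, and use the continuity of the change of basis on $G^n$.
\end{proof}

\section{Dissections of a convex polygon}

Let $A$ be a convex plane polygon and $Y$ a finite subset of its interior. A \emph{meridian} of $y\in Y$ is an element of $\pi_1(A\setminus Y)$ freely homotopic to a small circle around $y$, with either orientation. The group $\pi_1(A\setminus Y)$ has a \emph{basis of meridians}, made of one meridian of each point of $Y$, and this basis can be chosen so that the product of its elements is the boundary $\partial A$.

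A \emph{dissection} of $A$ is a finite family of convex polygons with disjoint interiors and union $A$, called its faces. Its skeleton, the union of the boundaries of the faces, is a deformation retract of $A$ deprived of one interior point of each face. The fundamental group of the skeleton therefore has bases of the form $l_F=t_F\,\partial F\,t_F^{-1}$, indexed by the faces. We call them \emph{lasso bases}, and we call $t_F$ the tail of $l_F$.

\begin{lemma}\label{refine}
Let $(l_F)$ be a lasso basis of a dissection of $A$, and let $Y\subset A$ be a finite set disjoint from the skeleton. For each face $F$, let $(m_y)_{y\in Y\cap F}$ be a basis of meridians of $\pi_1(F\setminus Y)$, based at the end of $t_F$. Then the loops $t_Fm_yt_F^{-1}$ form a basis of meridians of $\pi_1(A\setminus Y)$.
\end{lemma}

\begin{proof}
Attach the punctured faces to the skeleton. By van Kampen's theorem, $\pi_1(A\setminus Y)$ is generated by the $l_F$ and the $t_Fm_yt_F^{-1}$, with one relation for each face, which expresses $l_F$ as a word in the $t_Fm_yt_F^{-1}$. These relations eliminate the $l_F$.
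\end{proof}

\section{Fields with prescribed plane sections}

Paths are continuous, have finite length, and are considered up to reparametrization. The segment from $x$ to $y$ is written $[x,y]$. A \emph{holonomy field} on $\R^d$ is a family $(H_c)$ of $G$-valued random variables indexed by the polygonal paths, such that $H_{c^{-1}}=H_c^{-1}$ and $H_{cc'}=H_cH_{c'}$ almost surely whenever $cc'$ is defined. The opposite order of multiplication, used in \cite{Levy}, is recovered by taking inverses. We always assume that the law of $H$ is unchanged when all the $H_c$ are conjugated by one element of $G$. This can be achieved by conjugating with an independent uniform element, which does not affect gauge-invariant quantities.

\begin{definition}\label{Xfield}
A holonomy field $H$ on $\R^d$ is an \emph{$X$-field} if, for every dissection of a convex polygon lying in some affine plane and every lasso basis $(l_F)$ of it, the variables $H_{l_F}$ are independent, with laws $\nu_{\area(F)}$.

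It is \emph{invariant} if $(H_{\varphi(l_1)},\dots,H_{\varphi(l_n)})$ and $(H_{l_1},\dots,H_{l_n})$ have the same law for every isometry $\varphi$ and all loops $l_1,\dots,l_n$ with a common base point.
\end{definition}

Finitely many polygonal loops of a plane always lie in the skeleton of a dissection. The definition therefore determines the law of $H$ on the polygonal loops of each plane. When $\nu_t$ has a density $Q_t$, the proof of Lemma \ref{basis} shows that this law has density $\prod_FQ_{\area(F)}(H_{\partial F})$ with respect to the uniform measure. This is the formula which defines the Markovian holonomy field of $X$ in \cite[Section 4.3]{Levy}, with free boundary conditions. Without densities, it is the planar field of \cite{Gabriel}.

\begin{lemma}\label{indep}
Let $H$ be an $X$-field. Let $A_1,A_2$ be coplanar convex polygons with disjoint interiors, each equipped with a dissection and a lasso basis. For $i=1,2$, let $f_i$ be a function of the holonomies of the lasso basis of $A_i$, invariant under simultaneous conjugation. Then $f_1$ and $f_2$ are independent.
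\end{lemma}

\begin{proof}
Cut a large square along the lines which carry the sides of $A_1$ and $A_2$, and merge the pieces contained in each $A_i$. This gives a dissection of which $A_1$ and $A_2$ are faces. Refine it by the given dissections. By Lemma \ref{refine}, the two given bases, each conjugated by a single path, are part of a lasso basis of the refinement.
\end{proof}

For $p\in\{1,2\}$, a loop $l$, and two paths $c,c'$ with the same endpoints, we write
$$\|l\|_p=\big(\E|H_l-1|^p\big)^{1/p},\qquad D_p(c,c')=\big(\E|H_c-H_{c'}|^p\big)^{1/p}=\|cc'^{-1}\|_p.$$
By bi-invariance, $\|l\|_p$ is unchanged when $l$ is conjugated by a path, and both quantities are subadditive under concatenation. In Chapters 1 to 3, the letter $C$ and the symbol $O$ refer to constants which depend only on $K$.

\begin{lemma}\label{crude}
Let $H$ be an $X$-field.

1. For every triangle $T$, one has $\|\partial T\|_2\le\sqrt{K\area(T)}$.

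2. If a loop $l$ has $m$ edges and diameter at most $R$, then $\|l\|_2\le CmR$.

3. Let $c$ and $c'$ have vertices $v_0,\dots,v_m$ and $v_0',\dots,v_m'$, and edges of length at most $R$. If $|v_i-v_i'|\le\eta$ for all $i$, then
$$D_2\big(c,\;[v_0,v_0']\,c'\,[v_m',v_m]\big)\le Cm\sqrt{R\eta}.$$
\end{lemma}

\begin{proof}
The first assertion is (\ref{K}), a flat triangle having trivial holonomy. For the second, cut $l$ into triangles issued from one vertex. For the third, cut each quadrilateral $v_iv_{i+1}v'_{i+1}v_i'$ into two triangles of area at most $R\eta/2$.
\end{proof}

\chapter{Extension to rectifiable paths}

This chapter provides a substitute in space for the two-dimensional extension theorem of \cite{Levy}. We say that $c_n$ \emph{converges} to $c$ if all these paths have the same endpoints, if $\ell(c_n)\to\ell(c)$, and if $c_n$ tends to $c$ uniformly for suitable parametrizations. Every path is the limit of its inscribed polygons.

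\section{The extension theorem}

\begin{theorem}\label{extension}
An invariant $X$-field on $\R^d$ has a unique extension to all rectifiable paths such that $H_{c_n}\to H_c$ in $L^1$ whenever $c_n$ converges to $c$. This extension is multiplicative and invariant, and $\|l\|_1\le C\ell(l)$ for every loop $l$.
\end{theorem}

The last assertion is a non-Abelian counterpart of the Banchoff--Pohl inequality. The proof occupies the rest of the chapter.

\section{Products of small triangles}

Subadditivity bounds a product of $M$ triangles of size $\delta$ by $CM\delta$. The next lemma gains a power of $M$ when the triangles are spread out. It is the only place where invariance is needed in the estimates.

\begin{lemma}\label{block}
Let $H$ be an invariant $X$-field. Let $M\ge1$ be an integer and $\delta>0$, with $M^4\delta\le2$. Let $l_k=t_k\,\partial T_k\,t_k^{-1}$, $1\le k\le M$, be lassos with a common base point. Assume that $t_k$ has at most $M$ edges, each of length at most $\delta$, and that $T_k$ is a triangle of diameter at most $\delta$. Assume also that the endpoints $a_k$ of the tails satisfy $|a_j-a_k|\ge|j-k|\delta/3$. Then
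$$\|l_1\cdots l_M\|_1\le CM^{11/12}\delta.$$
\end{lemma}

\begin{proof}
For a loop $l$, let $z(l)$ be the projection of $\frac12(H_l-H_l^*)$ on the closed ball of radius $M\delta$ centred at $0$. It is a $1$-Lipschitz function of $H_l$, equivariant under conjugation and odd under inversion, and $|z(l)|\le|H_l-1|$.

\emph{1. Linearization.} Write $h_k=H_{l_k}$, so that $\|h_k-1\|_{L^2}\le C\delta$. We have
$$h_1\cdots h_M-1-\sum_k(h_k-1)=\sum_k(h_1\cdots h_{k-1}-1)(h_k-1),$$
and the right-hand side is $O(M^2\delta^2)$ in $L^1$. Since $h-1-\frac12(h-h^*)=-\frac12(h-1)(h-1)^*$ for a unitary matrix $h$, we also have
$$|h_k-1-z(l_k)|\le\Big(\frac12+\frac1{M\delta}\Big)|h_k-1|^2.$$
As $M^2\delta\le2$, it follows that
\begin{equation}\label{lin}
\|l_1\cdots l_M\|_1\le\Big\|\sum_kz(l_k)\Big\|_{L^2}+C\delta.
\end{equation}

\emph{2. Change of tails.} If $u$ is a loop with $O(M)$ edges and diameter $O(M\delta)$, then by Lemma \ref{crude}, for every loop $l$ with the same base point,
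\begin{equation}\label{tail}
\|z(ulu^{-1})-z(l)\|_{L^2}\le2M\delta\,\|u\|_2\le CM^3\delta^2\le C\delta/M.
\end{equation}
Fix $j<k$ and set $n=k-j$, $a=a_j$, $a'=a_k$, $T=T_j$, $T'=T_k$. For a triangle $S$ with a marked vertex $b$, let $\widehat S=[a,b]\,\partial S\,[b,a]$. Replace the tail $t_k$ by $t_j[a,a']$, then conjugate both lassos by $t_j^{-1}$. This gives
$$\E\langle z(l_j),z(l_k)\rangle=\kappa+O(\delta^2/M),\qquad\mbox{where }\ \kappa=\E\langle z(\partial T),z(\widehat{T'})\rangle.$$
We claim that $|\kappa|\le C\delta^2n^{-1/6}$. We may assume that $T'$ is not flat.

\emph{3. Rotations.} Set $R=|a-a'|$, so that $n\delta/3\le R\le2M\delta$, and $J=\lfloor n^{1/3}\rfloor$. Choose a unit vector $e$ parallel to the plane of $T'$ and orthogonal to $a'-a$. For $1\le i\le J$, let $\varphi_i$ be the rotation centred at $a$ which turns $a'-a$ towards $e$ by the angle $\theta_i=2i\delta/R$ and fixes the directions orthogonal to these two vectors. Set $T_i'=T'+2i\delta e$.

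Each vertex of $\varphi_i(T)$ is within $\theta_i\delta$ of the corresponding vertex of $T$. Each vertex of $\varphi_i(T')$ is within $\frac12R\theta_i^2+\theta_i\delta$ of the corresponding vertex of $T_i'$. Both distances are at most $4J^2\delta^2/R\le12\,\delta n^{-1/3}$. By invariance, $\kappa$ can be computed with $\varphi_i(T)$ and $\varphi_i(T')$ in place of $T$ and $T'$. The third part of Lemma \ref{crude} and (\ref{tail}) then yield, for each $i$,
\begin{equation}\label{kappa}
\kappa=\E\langle z(\partial T),z(\widehat{T_i'})\rangle+O(\delta^2n^{-1/6}).
\end{equation}

\emph{4. Averaging.} The triangles $T'_i$ are coplanar and pairwise disjoint. As in the proof of Lemma \ref{indep}, any two of them are faces of a dissection of a square of side $O(M\delta)$ with a bounded number of edges. Such dissections have finitely many combinatorial types, so they admit lasso bases with a bounded number of edges. The two corresponding lassos have independent holonomies with symmetric laws. Their images by $z$ are thus independent and centred, hence orthogonal. Conjugating both by a segment issued from $a$ and using (\ref{tail}), we find
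$$\E\langle z(\widehat{T'_i}),z(\widehat{T'_{i'}})\rangle=O(\delta^2/M)\qquad(i\ne i').$$
Hence the average of the $z(\widehat{T_i'})$ has squared $L^2$ norm at most $C\delta^2(J^{-1}+M^{-1})\le C\delta^2n^{-1/3}$. Averaging (\ref{kappa}) over $i$ proves the claim.

Summing over $j$ and $k$, we get $\|\sum_kz(l_k)\|_{L^2}^2\le CM^{11/6}\delta^2$, and (\ref{lin}) concludes the proof.
\end{proof}

\section{Comparison of a path with its chord}

A \emph{$\delta$-chain} with $n$ steps is a sequence $(v_0,\dots,v_n)$ such that $|v_{p+1}-v_p|\le\delta$ for all $p$. We identify it with the polygonal path through its points. It is \emph{taut} if $|v_p-v_q|\ge|p-q|\delta/3$ whenever $2\le|p-q|<n$. In this section, $H$ is an invariant $X$-field.

\begin{lemma}\label{taut}
Let $c$ be a taut $\delta$-chain with $n$ steps, where $n\delta\le1$. For each real $m\ge1$, there is a polygonal path $c'$ with the same endpoints and at most $\lceil m\rceil$ edges, whose vertices belong to the chain, such that
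$$D_1(c,c')\le Cn\delta\,m^{-1/48}.$$
\end{lemma}

\begin{proof}
Let $c_i$ be the path which visits the points $v_p$ with $p<n$ divisible by $2^i$, and then $v_n$. It has $n_i=\lceil2^{-i}n\rceil$ edges. Let $I\ge0$ be the least integer such that $n\le2^Im$, and take $c'=c_I$.

Let $1\le i\le I$. Then $2^i<2n$, which implies $2^in_i\le2n$. The paths $c_{i-1}$ and $c_i$ differ by $n_i$ triangles of diameter at most $2^i\delta$, one on each edge of $c_i$. Set $M=\lfloor n_i^{1/4}\rfloor$ and cut $c_i$ into at most $2n_i/M$ blocks of at most $M$ consecutive edges. Over each block, the portion of $c_{i-1}$ followed by the reversed portion of $c_i$ has the holonomy of a product of lassos around these triangles, with tails along $c_i$. Since $c$ is taut and $M^42^i\delta\le2$, Lemma \ref{block} applies with $2^i\delta$ in place of $\delta$. Hence
$$D_1(c_{i-1},c_i)\le Cn_i\,2^i\delta\,M^{-1/12}\le Cn\delta\,(2^i/n)^{1/48}.$$
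Sum over $i$, and observe that $2^I/n<2/m$ if $I\ge1$.
\end{proof}

\begin{proposition}\label{chord}
Let $c$ be a polygonal path of length at most $1$, and let $\sigma$ be the segment with the same endpoints. Then, with $\gamma=1/240$,
$$D_1(c,\sigma)\le C\,\ell(c)^{1-\gamma}\,\big(\ell(c)-\ell(\sigma)\big)^{\gamma}.$$
\end{proposition}

\begin{proof}
Write $\ell=\ell(c)$ and $\ell(\sigma)=(1-\eps)\ell$. We may assume that $\ell$ and $\eps$ are positive. Cut $c$ into $n$ arcs of length $\delta=\ell/n$. The cutting points form a $\delta$-chain, which differs from $c$ only along the arcs containing a corner of $c$. By Lemma \ref{crude}, its distance $D_1$ to $c$ tends to $0$ as $n\to\infty$. It is therefore enough to bound the distance from this chain to $\sigma$, uniformly in $n$.

We first shorten the chain. Suppose that $|v_p-v_q|\le\delta\lfloor(q-p)/2\rfloor$ for some $p,q$ with $q-p\ge2$, and choose such a pair with $q-p$ minimal. Since $\lfloor k/2\rfloor\ge k/3$ for $k\ge2$, the chain $(v_p,\dots,v_q)$ is taut. Replace it by the segment $[v_p,v_q]$, divided into $\lfloor(q-p)/2\rfloor$ equal steps. By Lemma \ref{taut} with $m=1$, this moves the chain by at most $C(q-p)\delta$ for $D_1$, while the number of steps drops by at least $(q-p)/2$.

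Repeating this operation, we end with a taut $\delta$-chain with $n'\le n$ steps. It has the endpoints of $\sigma$, so $n'\delta\ge(1-\eps)\ell$. The total cost of the replacements is thus at most $C(n-n')\delta\le C\eps\ell$.

Now apply Lemma \ref{taut} to the final chain, with $m=\eps^{-1/5}$. At a cost of $C\ell\eps^{1/240}$, we obtain a path $c'$ of length at most $\ell$ with at most $2m$ edges. It lies in the solid ellipsoid of revolution whose foci are the ends of $\sigma$ and whose major axis has length $\ell$. The minor axes have length at most $\ell\sqrt{2\eps}$, so any triangle in this ellipsoid has area at most $C\ell^2\sqrt\eps$. Cutting $c'\sigma^{-1}$ into triangles, we get $D_1(c',\sigma)\le Cm\ell\eps^{1/4}=C\ell\eps^{1/20}$. The three costs add up to at most $C\ell\eps^{1/240}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Let $(c_n)$ be polygonal paths which converge to a rectifiable path $c$, parametrized so that the convergence is uniform. Choose a subdivision of the time interval which cuts $c$ into arcs of length less than $1$. Let $\pi$ and $\pi_n$ be the polygons inscribed in $c$ and $c_n$ at the times of this subdivision. Length is lower semi-continuous and $\ell(c_n)\to\ell(c)$, so the length of each arc of $c_n$ tends to that of the corresponding arc of $c$. For large $n$, Proposition \ref{chord} and H\"older's inequality give
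$$D_1(c_n,\pi_n)\le C\,\ell(c_n)^{1-\gamma}(\ell(c_n)-\ell(\pi_n))^\gamma.$$
Moreover $D_1(\pi_n,\pi)\to0$ by Lemma \ref{crude}. Therefore
$$\limsup_nD_1(c_n,\pi)\le C\,\ell(c)^{1-\gamma}(\ell(c)-\ell(\pi))^\gamma,$$
which is arbitrarily small if the subdivision is fine enough. So $(H_{c_n})$ is a Cauchy sequence in $L^1$. Interlacing two sequences shows that its limit depends only on $c$, and is the original $H_c$ when $c$ is polygonal. We take this limit as the definition of $H_c$.

If rectifiable paths $c_n$ converge to $c$, choose polygons $c_n'$ inscribed in $c_n$ so finely that $c'_n$ converges to $c$ and $D_1(c_n,c_n')\to0$. This proves the continuity. Uniqueness, multiplicativity and invariance follow by approximation. The bound $\|l\|_1\le C\ell(l)$ comes from Proposition \ref{chord} if $\ell(l)\le1$. A longer loop is cut into arcs of length at most $1$, at most $2\ell(l)$ in number, and compared in the same way with the inscribed polygon; the bound is then trivial, because $|H_l-1|\le2\sqrt N$. In this last step we allow $C$ to depend on $N$ as well.
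\end{proof}

\chapter{Random bundles ramified along lines}

We now construct invariant $X$-fields on $\R^3$. We begin with a probability measure $\mu$ on $G$, invariant under inversion and conjugation, and we define a random flat bundle on the complement of a family of lines, whose monodromy around each line has the law $\mu$.

\section{Finitely many lines}

Let $\LL$ be a finite set of pairwise non-coplanar lines of $\R^3$, which we identify with their union. Choose a base point $o$ outside $\LL$ and set $\Gamma_\LL=\pi_1(\R^3\setminus\LL,o)$. A \emph{meridian} of $L\in\LL$ is an element of $\Gamma_\LL$ freely homotopic to a small circle around $L$. Such a circle can slide along the whole of $L$, so any two meridians of $L$ are conjugate up to inversion. A plane is \emph{transverse} to $\LL$ if it meets each line in exactly one point.

\begin{lemma}\label{sweep}
Let $P$ be a plane transverse to $\LL$ and $U$ an open half-space bounded by $P$. The inclusions of $P\setminus\LL$ and of $U\setminus\LL$ in $\R^3\setminus\LL$ are homotopy equivalences.
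\end{lemma}

\begin{proof}
Write $\R^3=P\times\R$. The lines are the graphs of the motions of finitely many points of $P$, which never collide. By the isotopy extension theorem, a height-preserving homeomorphism identifies $\R^3\setminus\LL$ with $(P\setminus\LL)\times\R$.
\end{proof}

In particular, $\Gamma_\LL$ is free and has a basis made of one meridian of each line.

\begin{definition}\label{mL}
We denote by $m_\LL$ the law on $\Hom(\Gamma_\LL,G)$ under which the images of the elements of a basis of meridians are independent with law $\mu$.
\end{definition}

By Lemma \ref{basis}, this property then holds for \emph{every} basis of meridians. Hence $m_\LL$ is canonical. It is compatible with isometries, and with changes of base point along any path. It also has the following property of locality.

\begin{proposition}\label{local}
Let $B$ be a compact convex set containing $o$, and let $\LL_B$ be the set of lines of $\LL$ which meet $B$. The monodromies of the loops of $B\setminus\LL$ based at $o$ have the same joint law under $m_\LL$ and under $m_{\LL_B}$.
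\end{proposition}

\begin{proof}
By induction, it suffices to remove a single line $L$ disjoint from $B$. Set $\LL'=\LL\setminus\{L\}$. Projecting along $L$, we see that infinitely many planes contain $L$ and miss $B$. No line of $\LL'$ is parallel to $L$, so one of these planes, say $P_0$, is transverse to $\LL'$. Let $U$ be the open half-space bounded by $P_0$ which contains $B$. Then $U\setminus\LL=U\setminus\LL'$ and, by Lemma \ref{sweep}, the natural map
\begin{equation}\label{iso}
\pi_1(U\setminus\LL,o)\longrightarrow\Gamma_{\LL'}
\end{equation}
is an isomorphism.

Tilt slightly the plane through $o$ parallel to $P_0$. We obtain a plane $P$ through $o$, transverse to $\LL$, which still meets all the lines of $\LL'$ inside $U$. Let $A\subset P\cap U$ be a convex polygon whose interior contains $o$ and $P\cap\LL'$, and let $(x_i)$ be a basis of meridians of $\pi_1(A\setminus\LL,o)$.

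By Lemma \ref{sweep}, $(x_i)$ is a basis of meridians of $\Gamma_{\LL'}$. The point $P\cap L$ lies outside $A$, so adding a suitable meridian of $L$ to $(x_i)$ gives a basis of $\pi_1(P\setminus\LL,o)$, hence of $\Gamma_\LL$. The monodromies of the $x_i$ are therefore independent with law $\mu$, both under $m_{\LL'}$ and under $m_\LL$. Finally, by (\ref{iso}), each loop of $B\setminus\LL$ is homotopic within $U\setminus\LL$ to a word in the $x_i$. Its monodromy is thus given by the same word in both cases.
\end{proof}

\section{A Poisson process of lines}

Recall the measure $\Lambda$ of Section \ref{s:abelian}. Its normalization is possible because, by invariance, the measure of the set of lines meeting a plane region is proportional to the area of this region. The lines which are coplanar with a given line, which are not transverse to a given plane, or which meet a given rectifiable path, form negligible sets.

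Let $\LL$ be a Poisson process of lines with intensity $\lambda\Lambda$. Almost surely, its lines are pairwise non-coplanar and each ball meets finitely many of them. Given $\LL$, Proposition \ref{local} says that the laws $m_{\LL_B}$, where $B$ runs over the balls centred at $0$, are consistent. Every loop and every homotopy is contained in such a ball. Hence these laws define a random homomorphism
$$\rho:\pi_1(\R^3\setminus\LL,0)\longrightarrow G.$$
For a polygonal path $c$ from $x$ to $y$, we set
\begin{equation}\label{radial}
H_c=\rho\big([0,x]\,c\,[y,0]\big),
\end{equation}
which is defined almost surely. The conditional law of finitely many of these variables depends measurably on $\LL$. Indeed, for a finite set of lines, it is determined by homotopies between the given loops and words in a basis of meridians, and these homotopies remain valid when the lines are moved slightly.

\begin{theorem}\label{poisson}
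Let $X$ be the compound Poisson process with rate $\lambda$ and jump law $\mu$. Then {\rm(\ref{radial})} defines an invariant $X$-field on $\R^3$.
\end{theorem}

\begin{proof}
Multiplicativity and invariance under simultaneous conjugation are clear. Consider loops with a common base point, contained in a compact convex set $B$. By Proposition \ref{local} and the compatibility with changes of base point, their holonomies have the conditional law given by $m_{\LL_B}$. This description is equivariant under isometries, and the law of $\LL$ is invariant. So $H$ is invariant.

Now let $(l_F)$ be a lasso basis of a dissection of a convex polygon $A$ in a plane $P$, and take $B=A$. Almost surely, $Y=A\cap\LL$ is a finite set disjoint from the skeleton. The inclusions
$$A\setminus Y\subset P\setminus\LL_A\subset\R^3\setminus\LL_A$$
are homotopy equivalences. In each face $F$, choose a basis of meridians whose product is $\partial F$. By Lemma \ref{refine}, we obtain a basis of meridians of $\Gamma_{\LL_A}$ in which $l_F$ is the product of the generators attached to the points of $Y\cap F$. Conditionally on $\LL$, the variables $H_{l_F}$ are thus independent, with laws $\mu^{*N_F}$, where $N_F=\#(Y\cap F)$. The $N_F$ are independent Poisson variables with means $\lambda\,\area(F)$. Hence the $H_{l_F}$ are independent with laws $\nu_{\area(F)}$.
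\end{proof}

A given rectifiable loop almost surely avoids $\LL$, and is then homotopic in $\R^3\setminus\LL$ to its fine inscribed polygons. So the extension provided by Theorem \ref{extension} is still the monodromy $\rho$. When $G$ is finite, every L\'evy process is compound Poisson, and $\rho$ defines a random $G$-covering of $\R^3$ ramified along $\LL$. Its plane sections are the planar versions of the random coverings of \cite[Chapter 5]{Levy}.

\section{A holonomy field for each L\'evy process}

\begin{proposition}\label{limit}
Assume that invariant fields on $\R^d$ exist for all symmetric central compound Poisson processes on $G$. Then an invariant $X$-field on $\R^d$ exists for every symmetric central L\'evy process $X$.
\end{proposition}

\begin{proof}
Let $(N_t)$ be a standard Poisson process independent of $X$, and set $X^n_t=X_{N_{nt}/n}$. This is the compound Poisson process with rate $n$ and jump law $\nu_{1/n}$. It satisfies (\ref{K}) with the same constant $K$. Since $N_{nt}/n\to t$, the law of $X_t^n$ tends to $\nu_t$ for each $t$.

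Let $H^n$ be an invariant $X^n$-field. For each path $c$ from $x$ to $y$, replace $H^n_c$ by $H^n_{[0,x]c[y,0]}$. This does not change the joint law of loops with a common base point, and we now have $H^n_{[0,x]}=1$ for all $x$. Let $x,y,x',y'$ have norm at most $R$, with $|x-x'|\le\eta$ and $|y-y'|\le\eta$. Then $H^n_{[x,x']}$ and $H^n_{[y,y']}$ are the holonomies of triangles of area at most $R\eta$, and Lemma \ref{crude} gives
\begin{equation}\label{equi}
\|H^n_{[x,y]}-H^n_{[x',y']}\|_{L^2}\le C\sqrt{R\eta},
\end{equation}
uniformly in $n$.

As $G$ is compact, there is a subsequence along which the holonomies of the segments with rational endpoints converge jointly in law. By (\ref{equi}) and multiplicativity, all the finite-dimensional marginals of $H^n$ converge along it. Kolmogorov's theorem provides a process $H$ with the limiting marginals. Multiplicativity, the invariance properties, and the independence required in Definition \ref{Xfield} are preserved by weak convergence. So $H$ is an invariant $X$-field.
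\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{poisson} and Proposition \ref{limit} give an invariant $X$-field on $\R^3$. Theorem \ref{extension} extends it to a family which has the first three properties. On the polygonal loops of a plane, it has the law of the Markovian holonomy field of $X$. Both fields are stochastically continuous, so they have the same law on the rectifiable loops of this plane.
\end{proof}

\begin{remark}
The Brownian motion on $U(N)$ is the product of independent Brownian motions on $SU(N)$ and on the centre. Multiplying the field of Theorem \ref{A} for $SU(N)$ by an independent field $e^{i\sigma B}$, with $B$ as in {\rm(\ref{abelian})} and a suitable $\sigma>0$, gives an invariant field with $U(N)$ Yang--Mills sections. It satisfies an area law for all polygonal loops, planar or not:
$$|\E\,\tr H_l|\le N\exp\Big(-\frac{\sigma^2}2\int\lk(l,\cdot)^2\,d\Lambda\Big).$$
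\end{remark}

\chapter{The obstruction in dimension four}

In this chapter we prove Theorem \ref{B}, by looking at the field at a small scale near a non-central jump. A plane is very unlikely to contain two jumps at this scale, and this forces the jump to propagate along a nearly flat surface. A loop which runs close to this surface must nearly commute with the jump. But such loops can be drawn in a single plane, where their holonomies are independent and almost Gaussian.

\section{Small-time behaviour of the L\'evy process}

Let $G$ be connected, with centre $Z$ and Lie algebra $\gg$. By Hunt's theorem (see \cite{Liao}), the generator of $X$ is the sum of a bi-invariant second-order operator and of a symmetric jump operator, whose L\'evy measure $\Pi$ is invariant under conjugation and satisfies $\int|g-1|^2\,\Pi(dg)<\infty$. The Brownian part of $X$ is called non-degenerate if the first operator is elliptic, which we assume from now on.

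\begin{lemma}\label{small}
1. For each open set $U\subset G\setminus\{1\}$, one has $\liminf_{t\to0}\nu_t(U)/t\ge\Pi(U)$.

2. As $t\to0$, the matrix $(X_t-1)/\sqrt t$ converges in law to a non-degenerate centred Gaussian vector $\xi$ of $\gg$.
\end{lemma}

\begin{proof}
For the first assertion, apply the generator to smooth functions with compact support in $U$. For the second, fix $\eta>0$. Conjugation-invariant generators commute, so $X_t$ has the law of a product of three independent factors: a Brownian motion, a process which makes the jumps with $|g-1|\le\eta$, and a compound Poisson process which makes the other jumps. The assertion is classical for the first factor. The third equals $1$ with probability $1-O(t)$. The mean square distance from the second to $1$ is at most $t\int_{|g-1|\le\eta}|g-1|^2\,\Pi(dg)$. Let $t$, and then $\eta$, tend to $0$.
\end{proof}

\begin{lemma}\label{commute}
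Let $a>0$ and $k=p\dim G$, where $p\ge1$ is an integer. Let $\xi_1,\dots,\xi_k$ be independent copies of $\xi$. There is a constant $C$ such that, for all $\theta>0$,
$$\P\Big(\exists g\in G:\ \dist(g,Z)\ge a,\ \max_j|\Ad_g\xi_j-\xi_j|\le\theta\Big)\le C\theta^p.$$
\end{lemma}

\begin{proof}
The kernel of $\Ad$ is $Z$. By compactness, the operator norm of $\Ad_g-{\rm id}$ is bounded below when $\dist(g,Z)\ge a$. On the event considered, there is therefore a unit vector $v\in\gg$ such that $|\langle v,\xi_j\rangle|\le C\theta$ for all $j$. Arrange the $\xi_j$ as the columns of $p$ independent square matrices. Each of them has a singular value at most $C\theta$, so one of its columns is within $C'\theta$ of the span of the others. For one matrix, this has probability $O(\theta)$.
\end{proof}

\section{A finite configuration of polygons}

We argue by contradiction. Let $H$ be an $X$-field on $\R^4$, and suppose that, for some $a>0$, the set $U=\{g:\dist(g,Z)>a\}$ satisfies $\Pi(U)>0$. Set $k=50\dim G$. We use two small parameters $s$ and $r$, where $1/s$ is an integer, and we let $r$ tend to $0$ first. From now on, $c$ and $C$ are positive constants which depend on neither, while $C_s$ may depend on $s$. We set
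$$\eps=s^4,\qquad b=s^{1/4}.$$
For $x,y\in\R^2$, the symbol $(x,y)$ stands for the point $(rx,rsy)$ of $\R^4$. Coordinates in $\R^2$ are written as upper indices. In the $x$-plane, we use the squares $S=[-2,2]^2$ and $S'=[-1,1]^2$.

In the $y$-plane, let $o=(-3,-3)$ and $y_j=(-2+j/k,\,-1-j/k)$ for $0\le j\le k$. The $k$ triangles $oy_{j-1}y_j$ form the \emph{fan}. The fan is contained in $[-3,0]^2$, it is disjoint from the square $Q=[-1,2]^2$, and none of its edges is parallel to an axis. Let $\YY$ be a finite set of rational points, independent of $r$ and $s$, made of
\begin{itemize}
\item[(i)] the vertices of the fan and of $Q$;
\item[(ii)] for each edge of the fan, two \emph{far points} on the line which carries it, such that each coordinate is larger than $5$ at one of them and smaller than $-5$ at the other;
\item[(iii)] the vertices $w_1,w_2,w_3$ of a triangle whose interior contains the preceding points;
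\item[(iv)] for each $y$ of type (i) or (ii), the point where the line $w_1y$ meets $[w_2,w_3]$.
\end{itemize}

Let $N_0$ be a common denominator of the coordinates of the points of $\YY$ and of their barycentric coordinates with respect to $w_1,w_2,w_3$. The \emph{grid} is $S\cap(\eps/N_0)\Z^2$, and its elementary squares are called \emph{cells}. In this chapter, a \emph{polygon} is a convex plane polygon, possibly flat, whose vertices $(x,y)$ have $x$ in the grid and $y$ in $\YY$. Polygons have area at most $Cr^2$, and their number does not depend on $r$. The \emph{charge} of a polygon $A$ is
$$q(A)=|H_{\partial A}-1|.$$
It does not depend on the origin or the orientation of $\partial A$, and by (\ref{K}),
\begin{equation}\label{cheb}
\P(q(A)\ge u)\le K\area(A)/u^2.
\end{equation}

A \emph{box} is a family of six polygons assembled like the faces of a cube. For instance, two grid rectangles with sides parallel to the axes, placed above two points of $\YY$, are the ends of a box whose four lateral faces are trapezoids. The boundary of a face of a box is a product of conjugates of the boundaries of the other five. Hence
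\begin{equation}\label{bianchi}
\mbox{the charge of a face of a box is at most the sum of the five other charges.}
\end{equation}

An \emph{outer face} is a polygon $\sigma\times[y,y']$, where $\sigma$ is a side of $S$ or of $S'$ and $y,y'\in\YY$. Let $E$ be the event on which
\begin{itemize}
\item[(E1)] the holonomy around $S'\times\{o\}$ belongs to $U$;
\item[(E2)] the outer faces and the square $\{(2,2)\}\times Q$ have charge at most $b$;
\item[(E3)] no two coplanar polygons with disjoint interiors both have charge at least $r^{1/4}$.
\end{itemize}
The polygons in (E2) are bounded in number and have area at most $Csr^2$. By (\ref{cheb}), (E2) fails with probability at most $Cs^{1/2}r^2$. By (\ref{cheb}) and Lemma \ref{indep}, (E3) fails with probability at most $C_sr^3$. Lemma \ref{small} now gives
\begin{equation}\label{lower}
\liminf_{r\to0}r^{-2}\,\P(E)\ge4\Pi(U)-Cs^{1/2}.
\end{equation}

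\section{The geometry of a jump}

In this section we work on the event $E$, with $s$ small and $r$ small enough in terms of $s$. We call a polygon \emph{light} if its charge is at most $Cb$, and \emph{heavy} if its charge is at least $a-Cb$. The constant increases at each use of (\ref{bianchi}), but the number of these uses is bounded. In particular, heavy polygons have charge at least $a/2$.

If a polygon $A$ is dissected into polygons, then by (E3) all the pieces except perhaps one have charge less than $r^{1/4}$. The holonomy around $A$ is then within $C_sr^{1/4}$ of a conjugate of the holonomy around the remaining piece. Thus the pieces of a light polygon are light, and a heavy polygon has exactly one heavy piece.

By (E1), (E2) and (\ref{bianchi}), the square $S'\times\{y\}$ is heavy for each $y\in\YY$. It therefore contains a unique heavy cell, which we write $c_y\times\{y\}$. A grid rectangle above $y$ is heavy if it contains $c_y$, and light otherwise.

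Let $y\ne y'$ be in $\YY$, let $i\in\{1,2\}$, and let $t,t'$ be coordinates of grid points. The parallelogram which joins $\{x\in S:x^i=t\}\times\{y\}$ to $\{x\in S:x^i=t'\}\times\{y'\}$ is called a \emph{wall}. It cuts $S\times[y,y']$ into two boxes.

\begin{lemma}\label{wall}
A wall over $[y,y']$ is heavy if $c_y$ and $c_{y'}$ lie on opposite sides of it, and light otherwise.
\end{lemma}

\begin{proof}
In each of the two boxes, the three lateral faces other than the wall are pieces of outer faces, hence light. In the first case, each box has one heavy end and one light end. In the second, one of the boxes has two light ends. Apply (\ref{bianchi}).
\end{proof}

Let $\mathcal A$ be the set of affine maps $\alpha:\R^2\to\R^2$ which send $w_1,w_2,w_3$ into $S'\cap\eps\Z^2$. It has at most $Cs^{-24}$ elements, and each of them sends $\YY$ to grid points of $S'$.

\begin{lemma}\label{flat}
There is $\alpha\in\mathcal A$ such that $c_y\subset\alpha(y)+[0,\eps]^2$ for all $y\in\YY$.
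\end{lemma}

\begin{proof}
Choose $\alpha$ so that the inclusion holds at $w_1,w_2,w_3$. Let $y,y',y''\in\YY$, with $y$ strictly between $y'$ and $y''$. Suppose that the inclusion holds at $y'$ and $y''$ but fails at $y$. Then one of the four hyperplanes $x^i=\alpha^i(\cdot)$, $x^i=\alpha^i(\cdot)+\eps$ has $c_y$ on one side and $c_{y'},c_{y''}$ on the other. By Lemma \ref{wall}, it contains a heavy wall over $[y',y]$ and another over $[y,y'']$. These walls are coplanar, which contradicts (E3). So the inclusion propagates to the points of type (iv), and from there to all of $\YY$.
\end{proof}

We fix such an $\alpha$ and tilt it slightly, by setting $\beta(y)=\alpha(y)+\eps y$. For a polygon $A$ of the $y$-plane, let $A^\beta=\{(\beta(y),y):y\in A\}$. For each vertex $y$ of the fan, the square
$$R_y=\beta(y)+[0,4\eps]^2$$
contains $c_y$. Over each edge $[y,y']$ of the fan, the squares $R_y$ and $R_{y'}$ are the ends of a thin box. We call the lateral faces of these boxes the \emph{tube faces}. They have area at most $C\eps r^2$. The purpose of the tilt is that all the planes which we are going to use now contain a heavy polygon.

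\begin{lemma}\label{pierce}
1. For each tube face $F$ there is a heavy wall $W_F$, determined by $\alpha$ and $F$, which is coplanar with $F$ and whose interior is disjoint from that of $F$.

2. The parallelogram $Q^\beta$ is heavy.
\end{lemma}

\begin{proof}
1. The face $F$ lies over an edge of the fan, in a hyperplane of equation $x^i=\alpha^i(y)+\eps y^i$ or $x^i=\alpha^i(y)+\eps(y^i+4)$. Take the far point of this edge at which $y^i>5$ in the first case, and $y^i<-5$ in the second. By Lemma \ref{flat}, the heavy cell lies on one side of the hyperplane at the ends of the edge, and on the other side at the far point. Let $W_F$ be the wall in this hyperplane between the far point and the nearer end of the edge, and apply Lemma \ref{wall}.

2. For each corner $y$ of $Q$, let $N_y=\{x\in S:x^1\ge\beta^1(y),\ x^2\ge\beta^2(y)\}$. This rectangle contains $c_y$ only for $y=(-1,-1)$. Over each side $[y,y']$ of $Q$, consider the box with ends $N_y$ and $N_{y'}$. Two of its lateral faces are pieces of outer faces. The other two are a piece $V$ of the wall $x^1=\beta^1$ and a piece $V'$ of the wall $x^2=\beta^2$.

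If $y^1$ is constant along the side, then $V$ is light by Lemma \ref{wall}. If $y^2$ is constant, then $V'$ is light for the same reason, and (\ref{bianchi}) shows that $V$ is heavy on the side $y^2=-1$ and light on the side $y^2=2$. So exactly one of the four faces $V$ is heavy, and the other three are light.

These four faces are the lateral faces of a box whose ends are $Q^\beta$ and $Q'=\{((\beta^1(y),2),y):y\in Q\}$. In turn, $Q'$ and $\{(2,2)\}\times Q$ are the ends of a box whose lateral faces are pieces of outer faces. By (E2) and (\ref{bianchi}), $Q'$ is light, and therefore $Q^\beta$ is heavy.
\end{proof}

\section{End of the proof}

\begin{proof}[Proof of Theorem \ref{B}]
Each $\alpha\in\mathcal A$ determines $\beta$, the tube faces $F$, the walls $W_F$ and the triangles $T_j=(oy_{j-1}y_j)^\beta$. Let $h_j$ be the holonomy around $T_j$, starting from $(\beta(o),o)$. Define two events:
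\begin{align*}
E'_\alpha&=\big\{\mbox{for some tube face }F,\ \ q(W_F)\ge a/2\ \mbox{ and }\ q(F)\ge rs^{3/2}\big\},\\
E''_\alpha&=\big\{q(Q^\beta)\ge a/2\big\}\cap\big\{\exists g:\ \dist(g,Z)\ge a/2,\ \max_j|gh_j-h_jg|\le12\,rs^{3/2}\big\}.
\end{align*}

We claim that $E\subset\bigcup_\alpha(E'_\alpha\cup E''_\alpha)$. On $E$, take the map $\alpha$ given by Lemma \ref{flat}, and suppose that $E'_\alpha$ does not occur. By Lemma \ref{pierce}, all the tube faces then have charge less than $rs^{3/2}$. Let $g_y$ be the holonomy around $R_y\times\{y\}$, starting from $(\beta(y),y)$. For an edge $[y,y']$ of the fan, let $u$ be the holonomy of the segment from $(\beta(y),y)$ to $(\beta(y'),y')$. The thin box over this edge gives
$$|g_y-ug_{y'}u^{-1}|\le4\,rs^{3/2}.$$
Going around $T_j$, we find $|g_o-h_jg_oh_j^{-1}|\le12\,rs^{3/2}$. Both $R_o$ and $S'$ contain $c_o$, so $g_o$ is within $C_sr^{1/4}$ of $U$, and $\dist(g_o,Z)\ge a/2$. Since $Q^\beta$ is heavy, $E''_\alpha$ occurs. This proves the claim.

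Now fix $\alpha$. By Lemma \ref{indep}, $q(W_F)$ and $q(F)$ are independent. By (\ref{cheb}), $\P(q(W_F)\ge a/2)\le Cr^2$. Since $\area(F)\le Cs^4r^2$, the second part of Lemma \ref{small} gives
$$\limsup_{r\to0}r^{-2}\,\P(E'_\alpha)\le C\,\P(|\xi|\ge cs^{-1/2})\le Cs^{25}.$$

The boundaries of the $T_j$ form a lasso basis of a dissected triangle, which is coplanar with $Q^\beta$ and disjoint from it. The $h_j$ are thus independent, and by Lemma \ref{indep} so are the two events which define $E_\alpha''$. The first has probability at most $Cr^2$. Write $\area(T_j)=r^2\tau_j$, and observe that $\tau_j\ge cs^2$, by projection on the $y$-plane. By Lemma \ref{small}, the matrices $(h_j-1)/r$ converge jointly in law to $\sqrt{\tau_j}\,\xi_j$. The second event is a closed condition on these matrices. Lemma \ref{commute}, with $p=50$ and $\theta=Cs^{1/2}$, therefore gives
$$\limsup_{r\to0}r^{-2}\,\P(E''_\alpha)\le Cs^{25}.$$

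Summing over the at most $Cs^{-24}$ elements of $\mathcal A$, we obtain $\limsup_{r\to0}r^{-2}\,\P(E)\le Cs$. For small $s$, this contradicts (\ref{lower}). Hence $\Pi(G\setminus Z)=0$.
\end{proof}

\begin{corollary}\label{dichotomy}
Let $G$ be a compact connected Lie group and $d\ge2$. There is an $X$-field on $\R^d$ for every symmetric central L\'evy process $X$ on $G$ if and only if $d\le3$ or $G$ is Abelian. In this case, the fields can be chosen invariant, indexed by all rectifiable paths, and stochastically continuous.
\end{corollary}

\begin{proof}
The restriction of an $X$-field to a subspace is an $X$-field, so the case $d\le3$ follows from Theorem \ref{A}.

Let $G$ be Abelian. Consider an isometry-invariant Poisson process of affine subspaces $L$ of codimension $2$, with independent marks $g_L$ of symmetric law $\mu$. Set $H_l=\prod_Lg_L^{\lk(l,L)}$, and close up open paths as in (\ref{radial}). This is an invariant field for the compound Poisson process with jump law $\mu$, and its rate can be chosen freely. Proposition \ref{limit} and Theorem \ref{extension} then apply.

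If $G$ is not Abelian and $d\ge4$, let $X$ be a Brownian motion to which one adds, at rate $1$, jumps distributed according to the Haar measure. By Theorem \ref{B}, there is no $X$-field on $\R^4$, hence none on $\R^d$.
\end{proof}

\end{document}
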